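\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hole}{{\diamond}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{Universal Extensions of Sofic Shifts by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
T\"orm\"a proved that universal extension by a two-dimensional subshift $Y$ preserves soficness exactly when $Y$ is finite, and that for infinite $Y$ there is a counterexample with a countable cover of finite type. We give a short, self-contained proof of this theorem. It simulates no machine and does not use the Marker Lemma: the symbols supplied by $Y$ serve directly as a key that is looked up in two tables.
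\end{abstract}

\maketitle

\section{Introduction}

A subshift of finite type is specified by local rules, and a sofic shift is what remains visible when part of each symbol is hidden. On the line, sofic shifts are described by finite automata \cite{LiMa95}, and they inherit the closure properties of regular languages. In the plane much less is known about which operations preserve soficness, and the tools for disproving it are few \cite{KaMa13,Pa13,DeRo18}.

This article concerns the \emph{universal extension} $A(X,Y)$, introduced by T\"orm\"a \cite{To15} on the model of the multi-choice shifts of \cite{LoMaPa13}. Its points are configurations with holes that land in $X$ whenever the holes are filled from a point of $Y$. The main theorem of \cite{To15} says that in two dimensions, extension by $Y$ preserves soficness only if $Y$ is finite, even when $X$ is required to have a countable cover. In that proof, the only one we know of, a filling must be converted into the address of a bit in an array. The conversion uses an effective form of the Marker Lemma, evaluated by a counter machine that is simulated between two grids with lexicographic counters.

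We prove the same theorem without computing any address. An infinite $Y$ has many fillings, and we simply list them, each with a value, in two tables. The shift $X$ checks that the current filling has the same value in both tables, so $A(X,Y)$ checks that the tables are equal. The values are tuples of unary numbers. This makes the tables too informative for a sofic shift, while a single four-rule gadget is enough to keep the cover countable.

Several ingredients are borrowed. From \cite{To15} we keep the easy implication and the plan of letting each filling test one entry of two arrays. The concluding exchange argument is classical \cite{KaMa13}, and winning it by a logarithmic factor is familiar from picture languages \cite{KaMo01}. Lemma~\ref{lem:Fillings} is the annihilator argument of Kari and Szabados \cite{KaSz16}, applied to rows. Our gadget is a common form of the grid shift \cite{SaTo13} and of the unary counters with which T\"orm\"a bounds the number of marked columns in \cite{To18,To24}. Everything we use from these sources is proved below.

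\section{Definitions}

Alphabets are finite, and intervals are intervals of integers. A \emph{configuration} over an alphabet $S$ is an element $x \in S^{\Z^2}$. Its symbol in column $i$ and row $j$ is $x_{i,j}$, and its rows and columns are viewed as elements of $S^\Z$. A \emph{pattern} is an element of $S^D$ for a finite $D \subset \Z^2$. A \emph{subshift} is the set of configurations that avoid all translates of some family of forbidden patterns. It is \emph{of finite type}, or an \emph{SFT}, if the family can be taken finite. For a subshift $X$, we write $\B_D(X)$ for the set of restrictions of its configurations to $D$. The \emph{transpose} $X^\top$ is obtained by exchanging the two coordinates.

A \emph{block map} computes each output symbol by a fixed rule from a bounded neighborhood of its cell, and a \emph{sofic shift} is the image of an SFT under a block map. By the usual higher block recoding, one may assume that the map acts symbol by symbol and that the rules of the SFT concern only pairs of horizontally or vertically adjacent cells.

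We describe SFTs as sets of tuples, with one layer for each component. A set of columns, or a finitely valued function of the column, is stored on a layer that is constant on each column, and likewise for rows. Such constancy is a local rule. The notation $E = E' \sqcup E''$ asserts both that $E = E' \cup E''$ and that $E'$ and $E''$ are disjoint.

\section{The Universal Extension}

We recall the operation from \cite{To15}.

\begin{definition}
Let $\hat S = S \cup \{\hole\}$, where $\hole \notin S$ is called a \emph{hole}. If $P$ and $Q$ are patterns or configurations with the same domain, over $\hat S$ and $S$ respectively, then $P^{(Q)}$ is the result of replacing each hole of $P$ by the symbol of $Q$ in the same cell. For subshifts $X, Y \subset S^{\Z^2}$, the \emph{universal extension} $A(X,Y) \subset \hat S^{\Z^2}$ is defined by forbidding every pattern $P \in \hat S^D$ such that $P^{(Q)} \notin \B_D(X)$ for some $Q \in \B_D(Y)$.
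\end{definition}

If $X$ and $Y$ have different alphabets, we regard both as subshifts over the union. A configuration lies outside $X$ exactly when its restriction to some finite $D$ lies outside $\B_D(X)$, and hence
\begin{equation}
\label{eq:Ext}
A(X,Y) = \{ z \in \hat S^{\Z^2} \mid z^{(y)} \in X \text{ for all } y \in Y \}.
\end{equation}

All we need to know about $Y$ is that many holes have many fillings.

\begin{lemma}
\label{lem:Fillings}
Suppose that infinitely many distinct rows occur in a subshift $Y$. Then $|\B_{F \times \{j\}}(Y)| \geq |F|$ for all finite $F \subset \Z$ and all $j \in \Z$.
\end{lemma}

\begin{proof}
Identify the symbols with integers, so that the patterns in question are vectors of $\mathbb{Q}^F$. If there are fewer than $|F|$ of them, some nonzero $a \in \mathbb{Q}^F$ is orthogonal to them all. By shift invariance, every row $r$ occurring in $Y$ then satisfies $\sum_{i \in F} a_i r_{i+t} = 0$ for all $t \in \Z$. This recurrence can be solved for the first and for the last term with a nonzero coefficient. Thus $r$ is determined by its restriction to $[\min F, \max F]$, and there are only finitely many rows.
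\end{proof}

\section{Main Theorem}

The theorem refers to the following class of sofic shifts.

\begin{definition}
A subshift is \emph{countably covered} if some block map takes an SFT with countably many configurations onto it.
\end{definition}

\begin{theorem}[T\"orm\"a \cite{To15}]
\label{thm:Main}
For a subshift $Y \subset S^{\Z^2}$, these conditions are equivalent:
\begin{enumerate}
\item $Y$ has finitely many configurations.
\item Whenever $R$ is an alphabet and $X \subset R^{\Z^2}$ is sofic, so is $A(X,Y)$.
\item Whenever $X \subset S^{\Z^2}$ is a countably covered sofic shift, $A(X,Y)$ is sofic.
\end{enumerate}
\end{theorem}

Three lemmas precede the proof. The first is the standard exchange argument.

\begin{lemma}
\label{lem:Exchange}
For every sofic shift $X$ there is a constant $c$ with the following property. If $D$ is a rectangle with sides at most $\ell$, and $(x^f)$ is a family of more than $c^\ell$ configurations of $X$, then for some indices $f \neq f'$, the configuration that equals $x^f$ on $D$ and $x^{f'}$ elsewhere lies in $X$.
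\end{lemma}

\begin{proof}
Write $X$ as the symbolwise image of an SFT over an alphabet $\Gamma$ whose rules concern adjacent cells, and let $c = |\Gamma|^4$. Choose a preimage of each $x^f$. Two of these preimages agree on the at most $4\ell$ cells outside $D$ that are adjacent to $D$. Using one of them on $D$ and the other elsewhere violates no rule.
\end{proof}

Next comes the gadget. Picture horizontal lines at the heights in a set $H$, with a bar standing on each line. As we move to the right, the bars grow by one cell at each column of a set $T$. Once they fill a whole column they start over, and a set $V$ records where this happens.

\begin{definition}
Let $H \subset \Z$ be a set of rows and $V \subset T \subset \Z$ sets of columns. An \emph{$(H,T,V)$-counter} is a sequence $(C_i)_{i \in \Z}$ of subsets of $\Z$ such that for all $i$:
\begin{itemize}
\item[(C1)] if $i \notin T$, then $C_i = C_{i-1}$;
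\item[(C2)] if $i \in T \setminus V$, then $C_i = H \sqcup (C_{i-1} + 1)$;
\item[(C3)] if $i \in V$, then $C_{i-1} = \Z$ and $C_i = H$;
\item[(C4)] $C_i \subset H \cup (C_i + 1)$.
\end{itemize}
\end{definition}

We store a counter as a binary layer with a $1$ at $(i,j)$ when $j \in C_i$. The four conditions are then local rules, since each can be checked on $2 \times 2$ blocks.

\begin{lemma}
\label{lem:Counter}
Let $H \subset \Z$ and $V \subset T \subset \Z$.
\begin{itemize}
\item[(a)] If $H$ is finite or $V$ is nonempty, there are at most countably many $(H,T,V)$-counters.
\item[(b)] Suppose that an $(H,T,V)$-counter exists and $T$ is unbounded in both directions. Then either $|H|, |V| \leq 1$, or there is $g \geq 1$ such that $H$ is a coset of $g\Z$ and $V$ consists of every $g$th element of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (C1)--(C3), each of $C_{i-1}$ and $C_i$ determines the other, so a counter is determined by any one of its terms. If $i \in V$, then $C_i = H$. If $H$ is finite, then $C_0$ is a finite union of possibly unbounded intervals, because by (C4) every $j \in C_0$ with $j-1 \notin C_0$ lies in $H$.

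(b) If $[a+1,b]$ contains exactly $k$ elements of $T$ and none of $V$, then (C1) and (C2) give
\begin{equation}
\label{eq:Count}
C_b = H \sqcup (H+1) \sqcup \cdots \sqcup (H+k-1) \sqcup (C_a + k).
\end{equation}
If $H$ has two elements at distance $d > 0$, then $H$ meets $H+d$, which forces $k \leq d$. Thus $|H| \geq 2$ implies that $V$ is unbounded in both directions.

Now let $a < a'$ be successive elements of $V$, and let $g$ be the number of elements of $T$ in $[a+1,a']$. By (C3), equation \eqref{eq:Count} with $b = a'-1$ reads
\[ \Z = H \sqcup (H+1) \sqcup \cdots \sqcup (H+g-1). \]
So every interval of $g$ integers contains exactly one element of $H$, that is, $H$ is a coset of $g\Z$. In particular $|H| \geq 2$, and $g$ does not depend on the pair $a, a'$. Together with the previous paragraph, this proves (b).
\end{proof}

Letting one counter drive another produces the two scales $g$ and $g^2$.

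\begin{definition}
A \emph{ruler} is a tuple $(H,V,V',C,C',\lambda)$, where $C$ is an $(H,\Z,V)$-counter, $C'$ is an $(H,V,V')$-counter, and $\lambda : \Z \to \{0,1,2\}$ is a nondecreasing function of the column with $\lambda(i) \neq 1$ for all $i \in V'$. Its \emph{marks} are the columns $i \in V$ with $\lambda(i) = 1$.
\end{definition}

\begin{lemma}
\label{lem:Ruler}
The rulers form a countable SFT. Each ruler has finitely many marks, no two of which are adjacent. For every $g \geq 2$, some ruler has the set of marks $\{g, 2g, \ldots, (g-1)g\}$.
\end{lemma}

\begin{proof}
All the defining conditions are local. Apply Lemma~\ref{lem:Counter}(b) to $C$ and, if its second alternative holds, to $C'$. We find that either $|H|, |V|, |V'| \leq 1$, or $H$ and $V$ are cosets of $g\Z$ and $V'$ is a coset of $g^2\Z$ for some $g \geq 1$. This leaves countably many choices for $(H,V,V',\lambda)$, and for each of them countably many for $C$ and $C'$, by Lemma~\ref{lem:Counter}(a).

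In the first case there is at most one mark. In the second, the interval $\lambda^{-1}(1)$ avoids $V'$, so it is finite, and it is empty if $g = 1$. Since the marks lie in this interval and in $V$, they are finitely many and nonadjacent.

For the last assertion, take $H = V = g\Z$, $V' = g^2\Z$, $\lambda^{-1}(1) = [1, g^2-1]$ and
\[ C_i = g\Z + [0,\, i \bmod g], \qquad C'_i = g\Z + [0,\, \lfloor i/g \rfloor \bmod g]. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
$(1 \Rightarrow 2)$: Let $|Y| = k$, and let $\tilde Y$ be the set of $k$-tuples that list $Y$ in some order. Translations permute $Y$, so $\tilde Y$ is a finite subshift. It therefore has a common horizontal and vertical period $\ell$, and it is an SFT, defined by this periodicity and by its $\ell \times \ell$ patterns. Let $\pi$ map an SFT $X'$ symbolwise onto $X$. Consider the tuples $(z, y^1, \ldots, y^k, x^1, \ldots, x^k)$ with $(y^1, \ldots, y^k) \in \tilde Y$, $x^s \in X'$ and $\pi(x^s) = z^{(y^s)}$ for all $s$. They form an SFT, whose projection to the first layer is $A(X,Y)$ by \eqref{eq:Ext}.

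$(2 \Rightarrow 3)$: This is a special case.

$(3 \Rightarrow 1)$: Let $Y$ be infinite. We may write $S = \{0, 1, \ldots, |S|-1\}$ with $|S| \geq 2$. If $Y$ had finitely many rows and finitely many columns, the rows would have a common period, as would the columns, and $Y$ would be finite. Transposition commutes with $A$ and preserves both soficness and countable covers, so we may assume that $Y$ has infinitely many rows.

We first define $X$. For $K \subset \Z$, call $r \in S^\Z$ \emph{$K$-monotone} if $r_i \geq r_{i+1}$ whenever $i, i+1 \notin K$. When $K$ is finite, there are countably many such sequences. Let $Z$ be the set of tuples consisting of
\begin{itemize}
\item a ruler, whose marks form a set $K$ of columns;
\item a transposed ruler, whose marks form a set $L$ of rows;
\item a function $\theta : \Z \to [0,4]$ of the row, with $\theta(j) - \theta(j-1) \in \{0,1\}$ for all $j$;
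\item a function $u \in S^\Z$ of the column, and a configuration $x \in S^{\Z^2}$,
\end{itemize}
subject to the three rules below. We say that $\theta$ \emph{rises to $s$} at row $j$ if $\theta(j-1) < \theta(j) = s$, and we call $(K+1) \times \theta^{-1}([1,3])$ the \emph{fence}.
\begin{itemize}
\item[(Z1)] The sequence $u$ and all rows of $x$ are $K$-monotone.
\item[(Z2)] If $i \in K+1$ or $j \notin L$, then $x_{i,j} = 1$ when $(i,j)$ is on the fence, and $x_{i,j} = 0$ when it is not.
\item[(Z3)] A row of $x$ at which $\theta$ rises to $1$ agrees with $u$ on $K$. A row of $x$ at which $\theta$ rises to $2$ or $3$ equals $u$.
\end{itemize}
These rules are local, so $Z$ is an SFT. There are countably many choices for the rulers and $\theta$. Once these are fixed, $K$ and $L$ are finite, so (Z1) leaves countably many choices for $u$ and the rows in $L$, and (Z2) determines all other rows. Hence $Z$ is countable, and its projection $X \subset S^{\Z^2}$ to the layer $x$ is countably covered.

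Next we build configurations with holes. Let $n \geq 1$ and $g = 2n+2$, and put $G = \{g, 2g, \ldots, (g-1)g\}$, a set of $2n+1$ elements. Let $p_m$ be the number of patterns of $Y$ on the $m$ cells $(g,g), (2g,g), \ldots, (mg,g)$. Then $p_0 = 1$ and $p_{m+1} \leq |S| p_m$, while $p_m \geq m$ by Lemma~\ref{lem:Fillings}. Take the largest $m$ with $p_m \leq n$, and write $p = p_m$. We have
\[ m \leq n \qquad \text{and} \qquad n/|S| < p \leq n. \]
Let $q \in \hat S^G$ have holes at the $m$ smallest elements of $G$ and the symbol $1$ at the others. Filling $q$ from row $g$ of the configurations of $Y$ gives exactly $p$ words, which form the set $W = \{w^1, \ldots, w^p\} \subset S^G$ of \emph{keys}. Each key ends in $1$, because $m < |G|$.

For $w \in \hat S^G$ and $t \in [1,g-1]^G$, let $r(w,t)$ be the row that has, for each $k \in G$, the symbol $w_k$ at $k$ and the symbol $1$ on $[k+1, k+t_k]$, and is $0$ elsewhere. This row determines $w$ and $t$, and it is $G$-monotone if it has no holes. We write $\mathbf{0}$ and $\mathbf{1}$ for constant tuples, so that $r(\mathbf{0},\mathbf{1})$ is the indicator of $G+1$. A \emph{table} is a function $f : W \to [1,g-1]^G$. For tables $f$ and $f'$, let $z^{f,f'} \in \hat S^{\Z^2}$ be the configuration whose row $j$ is
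\[
\begin{cases}
r(q, \mathbf{1}) & \text{if } j = g, \\
r(w^s, f(w^s)) & \text{if } j = (1+s)g \text{ with } s \in [1,p], \\
r(w^s, f'(w^s)) & \text{if } j = (1+p+s)g \text{ with } s \in [1,p], \\
r(\mathbf{0}, \mathbf{1}) & \text{for all other } j \in [g, g^2],
\end{cases}
\]
and which is $0$ on the remaining rows; see Figure~\ref{fig:Tables}. In the first three cases $j \in G$, since $p \leq n$.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=.17]
\foreach \xx in {6,12,18,24,30}{
  \fill[black!30] (\xx+1,6) rectangle (\xx+2,37);
}
\foreach \xx/\len in {6/3,12/5,18/2,24/4,30/3}{
  \foreach \yy in {12,24}{
    \fill[black!30] (\xx+1,\yy) rectangle (\xx+1+\len,\yy+1);
  }
}
\foreach \xx/\len in {6/4,12/2,18/3,24/2,30/5}{
  \foreach \yy in {18,30}{
    \fill[black!30] (\xx+1,\yy) rectangle (\xx+1+\len,\yy+1);
  }
}
\foreach \yy in {6,12,18,24,30}{
  \foreach \xx in {12,18,24,30}{
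    \fill (\xx,\yy) rectangle (\xx+1,\yy+1);
  }
}
\foreach \yy in {18,30}{ \fill (6,\yy) rectangle (7,\yy+1); }
\foreach \yy in {12,24}{ \draw (6,\yy) rectangle (7,\yy+1); }
\node at (6.3,6.5) {$\hole$};
\draw[dashed] (1,1) rectangle (37,19);
\node at (3,3) {$D$};
\node[right] at (38,6.5) {$r(q,\mathbf{1})$};
\node[right] at (38,12.5) {$r(w^1,f(w^1))$};
\node[right] at (38,18.5) {$r(w^2,f(w^2))$};
\node[right] at (38,24.5) {$r(w^1,f'(w^1))$};
\node[right] at (38,30.5) {$r(w^2,f'(w^2))$};
\end{tikzpicture}
\end{center}
\caption{A configuration $z^{f,f'}$ with $f = f'$, for $Y = \{0,1\}^{\Z^2}$ and $g = 6$. The keys are $01111$ and $11111$, drawn as white and black squares. The gray cells are the $1$s of the fence and of the values.}
\label{fig:Tables}
\end{figure}

\begin{claim}
\label{cl:Tables}
We have $z^{f,f'} \in A(X,Y)$ if and only if $f = f'$.
\end{claim}

\begin{proof}[Proof of Claim]
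Let $x$ be obtained by filling $z^{f,f'}$ from a configuration of $Y$. Its row $g$ is $r(w,\mathbf{1})$ for a key $w$, and every key arises in this way. Since $w \neq \mathbf{0}$, exactly two rows $j_1 < j_2$ above row $g$ agree with $w$ on $G$, namely $r(w,f(w))$ and $r(w,f'(w))$. By \eqref{eq:Ext}, it suffices to show that $x \in X$ if and only if these two rows are equal.

If they are equal, let $u$ be their common value, choose rulers with $K = L = G$ by Lemma~\ref{lem:Ruler}, and let $\theta$ rise to $1, 2, 3, 4$ at the rows $g, j_1, j_2, g^2+1$. The fence is $(G+1) \times [g,g^2]$, and (Z1)--(Z3) hold, so $x \in X$.

Conversely, take any preimage of $x$ in $Z$. Rows $g+1$ and $g+2$ of $x$ are both the indicator of $G+1$, and one of them is not in $L$, since marks are nonadjacent. Hence $K = G$ by (Z2). Applying (Z2) to column $g+1$ now gives $\theta^{-1}([1,3]) = [g,g^2]$. So $\theta$ rises to $1$ at row $g$, and it rises to $2$ and $3$ at two distinct higher rows. By (Z3), both of these rows equal $u$, and $u$ agrees with $w$ on $G$. They are therefore the rows $j_1$ and $j_2$.
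\end{proof}

Finally, suppose that $A(X,Y)$ is sofic, and let $c$ be its constant from Lemma~\ref{lem:Exchange}. Since $p > (g-2)/(2|S|)$, the number of tables satisfies
\[ (g-1)^{(g-1)p} > (g-1)^{(g-1)(g-2)/(2|S|)} > c^{g^2} \]
for large enough $n$. Apply Lemma~\ref{lem:Exchange} to the configurations $z^{f,f} \in A(X,Y)$ and the rectangle $D = [1,g^2] \times [1,(p+1)g]$, whose sides are at most $g^2$. We obtain tables $f \neq f'$ such that the configuration equal to $z^{f,f}$ on $D$ and to $z^{f',f'}$ elsewhere lies in $A(X,Y)$. That configuration is $z^{f,f'}$, which contradicts Claim~\ref{cl:Tables}.
\end{proof}

\section{Further Discussion}

The shift $X$ constructed above depends on $Y$ only through the alphabet and the choice between rows and columns. The second dependence is easily removed.

\begin{proposition}
For every alphabet $S$ there is a countably covered sofic shift $X^* \subset S^{\Z^2}$ such that $A(X^*,Y)$ is nonsofic for all infinite subshifts $Y \subset S^{\Z^2}$.
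\end{proposition}

\begin{proof}
We may assume $|S| \geq 2$. Let $X^* = X \cup X^\top$, which is covered by the union of copies of $Z$ and $Z^\top$ over disjoint alphabets, a countable SFT. By symmetry, assume that $Y$ has infinitely many rows. Use only tables with values in $[2,g-1]^G$, of which there are still more than $c^{g^2}$ for large $n$. It suffices to show that no filling $x$ of $z^{f,f'}$ lies in $X^\top$, as Claim~\ref{cl:Tables} then holds for $X^*$.

By (Z2), a configuration of $X^\top$ has a set $L$ of pairwise nonadjacent columns such that the nonzero columns outside $L$ are all equal and contain no two adjacent $1$s. Suppose that $x \in X^\top$, and let $k = \max G$. Column $k+1$ contains adjacent $1$s, so $k+1 \in L$ and $k, k+2 \notin L$. But $x_{k,g} = 1$, $x_{k+2,g} = 0$ and $x_{k+2,2g} = 1$, so columns $k$ and $k+2$ are nonzero and distinct, a contradiction.
\end{proof}

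As observed in \cite{To15}, the case $Y = \{0,1\}^{\Z^2}$ of Theorem~\ref{thm:Main} gives a negative answer to the question of \cite{LoMaPa13} whether multi-choice shifts of two-dimensional sofic shifts are sofic.

We close with a question from \cite{To15} that the present method does not reach. Call a subshift \emph{downward deterministic} if each of its configurations is determined by its rows $j > 0$. Our $X$ is not of this kind, since it contains both the zero configuration and nonzero configurations of finite support.

\begin{problem}[\cite{To15}]
Can $A(X,Y)$ fail to be sofic when $X$ and $Y$ are both sofic and downward deterministic, and it is decidable which patterns occur in $Y$?
\end{problem}

\end{document}
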